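\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
                  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cp}{{\mathfrak p}}
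\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\begin{document}
\begin{center}
{\Large\bf Expansive actions of polycyclic groups\\[1mm]
on locally compact groups}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Gl\"ockner and Raja proved that expansiveness of an automorphism of a
totally disconnected, locally compact group passes to quotient groups.
We extend this to actions of arbitrary polycyclic-by-finite groups, and
to quotients by subgroups which need not be normal. In fact, every action
of such a group on a totally disconnected, locally compact group has the
shadowing property. For finite-dimensional locally compact groups,
expansiveness passes to quotients if the acting group is finitely
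generated and virtually nilpotent. Both results are best possible among
linear or elementary amenable acting groups. No restriction on the locally
compact group is needed for actions of $\Z^d$, of the Heisenberg group, or
of any nilpotent group $\Z^d\rtimes\Z$. In particular, a conjecture of
Chung and Li holds for these groups.\vspace{3mm}
\end{abstract}
{\footnotesize {\em Classification}: 22D05 (primary); 22D45, 20C07, 37B05, 37B65 (secondary)}

\section*{Introduction and statement of results}
Let a group $\Gamma$ act by automorphisms on a topological group~$G$, and
let $H\sub G$ be a closed subgroup which is \emph{$\Gamma$-stable}, i.e.,
$\gamma(H)=H$ for all $\gamma\in\Gamma$. As in \cite{Sha}, we call the
action on $G/H$ \emph{expansive} if
\[
\bigcap_{\gamma\in\Gamma}\gamma(V)H=H
\]
for some identity neighbourhood $V\sub G$. For normal~$H$, this is the usual
notion of an expansive action on the group $G/H$. We ask when expansiveness
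passes from $G$ to $G/H$.

For $\Gamma=\Z$, Gl\"ockner and Raja \cite[Theorem~A]{GR} gave a positive
answer when $G$ is totally disconnected and locally compact and $H$ is
normal. Shah \cite{Sha} extended it to all locally compact~$G$, assuming
that $H$ is normal or compact. For larger acting groups, the known results
mainly concern compact groups. Schmidt proved the assertion for
$\Gamma=\Z^d$, compact~$G$ and normal~$H$ \cite[Corollary~6.15]{Sch}. His
descending chain condition \cite[Theorem~4.2]{Sch} also covers
polycyclic-by-finite~$\Gamma$ and profinite~$G$. Chung and Li
\cite[Conjecture~3.6]{CL} conjectured that the answer is positive for
compact~$G$ and normal~$H$ whenever $\Gamma$ is amenable and $\Z\Gamma$ is
Noetherian. Bhattacharya \cite{Bh2} refuted this by an action of a
non-nilpotent polycyclic group $\Z^2\rtimes\Z$ on the $3$-torus.

Our main result is the following.\\[4mm]
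{\bf Theorem A.}
\emph{Let $\Gamma$ act by automorphisms on a topological group~$G$, and let
$H\sub G$ be a $\Gamma$-stable, locally compact subgroup, not necessarily
normal. Assume one of the following:}
\begin{itemize}
\item[\rm(a)] \emph{$\Gamma$ is polycyclic-by-finite and $H$ is totally
disconnected;}
\item[\rm(b)] \emph{$\Gamma$ is finitely generated and virtually nilpotent,
and $H$ is finite-dimensional;}
\item[\rm(c)] \emph{$\Gamma$ has a nilpotent subgroup of finite index of
the form $\Z^d\rtimes\Z$, where $d\geq 0$.}
\end{itemize}
\emph{Then the action on $G$ is expansive if and only if the actions on $H$
and on $G/H$ are expansive.}\\[4mm]
Case~(c) includes the groups $\Z^d$ with $d\geq1$, the discrete Heisenberg
group $\Z^2\rtimes\Z$, and groups of every nilpotency class. Thus the
Chung--Li conjecture holds for all of these. Already for $\Gamma=\Z$,
case~(c) removes the hypothesis ``normal or compact'' from Shah's theorem.
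Note that an expansive action need not contain an expansive automorphism,
as the shift action of $\Z^2$ on $\F_2^{\Z^2}$ shows.

We derive Theorem~A from the shadowing (or pseudo-orbit tracing) property,
which is recalled in~\ref{defshadow}.\\[4mm]
{\bf Theorem B.}
\emph{Let $\Gamma$ act by automorphisms on a locally compact group~$H$.
In case {\rm(a)} of Theorem~{\rm A}, the action always has the shadowing
property. In cases {\rm(b)} and {\rm(c)}, it has the shadowing property if
it is expansive.}\\[4mm]
For $\Gamma=\Z$, case~(a) is due to Aoki \cite{Aok} for metrizable compact
groups and to Peng \cite{Pen} in general; Peng also treats endomorphisms,
and Lie groups. For expansive actions on profinite groups, it follows from
\cite[Corollary~2.3, Theorems 3.8 and 4.2]{Sch}. Shadowing for actions of
nilpotent groups which contain an expansive element with shadowing was
established in \cite{OT} and \cite{ChL}. Meyerovitch \cite{Mey} proved
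shadowing for a class of expansive actions on compact abelian groups which
includes the principal ones, and asked about the general case.
Bhattacharya's example answers this negatively; the link between shadowing
and quotients is pointed out in the final remark of~\cite{Bh2}.

As an application, we obtain a non-compact form of the descending chain
condition of Kitchens and Schmidt \cite{KS}.\\[4mm]
{\bf Theorem C.}
\emph{Let $\Gamma$ act expansively on a locally compact group~$G$, and
assume that one of {\rm(a)--(c)} in Theorem~{\rm A} holds with $G$ in place
of~$H$. If $H_1\supseteq H_2\supseteq\cdots$ are closed $\Gamma$-stable
subgroups of~$G$, then $\bigcap_{k\in\N}H_k$ is open in $H_n$ for all
large~$n$.}\\[4mm]
For subnormal chains in totally disconnected groups and $\Gamma=\Z$, compare
\cite[Section~2]{GR}. If both $\Gamma$ and $G$ are abelian, Theorem~C is
dual to the ascending chain condition for locally compact modules obtained
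by Cornulier \cite{Cor}.

The hypotheses on $\Gamma$ cannot be relaxed much. Say that $\Gamma$ has the
\emph{quotient property} for a class of groups if, for each expansive action
of $\Gamma$ on a group $G$ in the class, the action on $G/N$ is expansive
for every closed, $\Gamma$-stable normal subgroup~$N$.\\[4mm]
{\bf Theorem D.}
\emph{Let $\Gamma$ be a linear or an elementary amenable group.}
\begin{itemize}
\item[\rm(a)] \emph{$\Gamma$ has the quotient property for totally
disconnected, locally compact groups if and only if it is
polycyclic-by-finite.}
\item[\rm(b)] \emph{$\Gamma$ has the quotient property for
finite-dimensional locally compact groups if and only if it is finitely
generated and virtually nilpotent.}
\item[\rm(c)] \emph{A group $\Gamma=\Z^d\rtimes\Z$ has the quotient property
for all locally compact groups if and only if it is virtually nilpotent.}
\end{itemize}
For an arbitrary group~$\Gamma$, the property in (a) forces $\F_p\Gamma$ to
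be Noetherian for every prime~$p$ (see~\ref{noeth}). To our knowledge, only
polycyclic-by-finite groups are known to satisfy this condition.

One case is left open. We do not know whether \emph{every} finitely
generated nilpotent group has the quotient property for \emph{all} locally
compact groups. Our arguments reduce this question to compact abelian
groups (Remark~\ref{open}).

The totally disconnected case is proved in Section~\ref{sectd}, by
correcting a pseudo-orbit one point at a time along a well-ordering
of~$\Gamma$. For connected groups, shadowing is reduced in
Section~\ref{sechom} to the vanishing of an $\Ext$-group. In case~(c),
this vanishing comes from a flatness theorem for smooth crossed products
(Section~\ref{secflat}).

\section{Preliminaries and basic facts}
Topological groups are assumed Hausdorff, so locally compact subgroups are
closed. Actions on topological groups are by topological automorphisms.
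We write $H^0$ for the identity component of~$H$, $\wh{K}$ for the dual of
an abelian group~$K$, and $\T:=\R/\Z$. Modules are left modules unless we
say otherwise. If $\Gamma$ is polycyclic-by-finite, then its group rings
over $\Z$, $\R$ and $\C$ are Noetherian \cite{Hal}.

\begin{numba}\label{defshadow}
Let $\Gamma$ act on~$G$, let $F\sub\Gamma$ be finite, and let $U,V\sub G$ be
identity neighbourhoods. A family $(x_\gamma)_{\gamma\in\Gamma}$ in $G$ is an
\emph{$(F,V)$-pseudo-orbit} if
\[
s(x_\gamma)^{-1}x_{s\gamma}\in V\quad\mbox{for all $s\in F$ and
$\gamma\in\Gamma$.}
\]
It is \emph{$U$-shadowed} by $x\in G$ if $\gamma(x)^{-1}x_\gamma\in U$ for
all $\gamma\in\Gamma$. The action \emph{has shadowing} if, for each~$U$,
there are $F$ and $V$ such that every $(F,V)$-pseudo-orbit is $U$-shadowed
by some element of~$G$.
\end{numba}

\begin{la}\label{basic}
Let $\Gamma$ act on~$G$, and let $H\sub G$ be a closed $\Gamma$-stable
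subgroup.
\begin{itemize}
\item[\rm(a)] If the action on $G$ is expansive, so is that on~$H$. If the
actions on $H$ and $G/H$ are expansive, so is that on~$G$.
\item[\rm(b)] If the action on $G$ is expansive and that on $H$ has
shadowing, then the action on $G/H$ is expansive.
\item[\rm(c)] If $H$ is normal and the actions on $H$ and $G/H$ have
shadowing, so has that on~$G$.
\item[\rm(d)] Let $\Gamma_1\sub\Gamma$ have finite index. If $\Gamma$ acts
expansively on~$G$, so does~$\Gamma_1$. If the action of $\Gamma_1$ has
shadowing, so has that of~$\Gamma$.
\end{itemize}
\end{la}
\begin{proof}
(a) The first claim is clear. For the second, choose $V$ so small that
$\bigcap_\gamma\gamma(V)H=H$ and $\bigcap_\gamma\gamma(V\cap H)=\{1\}$. Then
$\bigcap_\gamma\gamma(V)$ lies in~$H$, and hence is trivial.

(b) and (c). Let $U\sub G$ be an identity neighbourhood. Choose $F$ and an
identity neighbourhood $V\sub G$ such that all $(F,V\cap H)$-pseudo-orbits
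in $H$ are $(U\cap H)$-shadowed in~$H$. Choose a symmetric identity
neighbourhood $W\sub U$ with $s(W)WW\sub V$ for all $s\in F$. We claim:
\begin{itemize}
\item[$(*)$] Every $(F,W)$-pseudo-orbit $(x_\gamma)$ contained in $HW$ is
$UU$-shadowed by an element of~$H$.
\end{itemize}
Indeed, write $x_\gamma=h_\gamma w_\gamma$ with $h_\gamma\in H$ and
$w_\gamma\in W$. For $s\in F$, we have
\[
s(h_\gamma)^{-1}h_{s\gamma}
=s(w_\gamma)\,s(x_\gamma)^{-1}x_{s\gamma}\,w_{s\gamma}^{-1}\in V\cap H.
\]
So some $h\in H$ satisfies $\gamma(h)^{-1}h_\gamma\in U$ for all~$\gamma$,
and then $\gamma(h)^{-1}x_\gamma\in UU$.

For (b), take $U$ with $\bigcap_\gamma\gamma(UU)=\{1\}$. If
$x\in\bigcap_\gamma\gamma(W)H$, then the orbit of $x^{-1}$ lies in~$HW$.
By~$(*)$, there is $h\in H$ such that the orbit of $h^{-1}x^{-1}$ lies
in~$UU$. Thus $x=h^{-1}\in H$.

For (c), shadowing in $G/H$ provides a finite set $F'\supseteq F$ and an
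identity neighbourhood $W'\sub W$ with the following property: for each
$(F',W')$-pseudo-orbit $(x_\gamma)$ in~$G$, there is $x\in G$ with
$\gamma(x)^{-1}x_\gamma\in HW$ for all~$\gamma$. The family
$(\gamma(x)^{-1}x_\gamma)$ is again an $(F',W')$-pseudo-orbit. By $(*)$,
there is $h\in H$ with $\gamma(xh)^{-1}x_\gamma\in UU$ for all~$\gamma$.

(d) Choose a finite set $E$ with $\Gamma=\Gamma_1E=E\Gamma_1$. The first
claim follows on replacing $V$ with $\bigcap_{e\in E}e(V)$. The second
follows from the identity
$(e\gamma)(x)^{-1}x_{e\gamma}
=e(\gamma(x)^{-1}x_\gamma)\cdot e(x_\gamma)^{-1}x_{e\gamma}$,
applied with $e\in E$ and $\gamma\in\Gamma_1$.
\end{proof}

\begin{numba}\label{fg}
If a group $\Gamma$ acts expansively on a compact abelian group~$K$, then
$\wh{K}$ is a finitely generated $\Z\Gamma$-module (see \cite{Sch}). Indeed,
an identity neighbourhood contains the common kernel of finitely many
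characters. If the neighbourhood witnesses expansiveness, then the
$\Gamma$-translates of these characters separate points, and so they
generate~$\wh{K}$.
\end{numba}

\begin{numba}\label{facts}
We shall use the following known results.
\begin{itemize}
\item[(a)] A compact connected group on which some group acts expansively
is abelian (\cite{Lam}; see also \cite[Theorem~2.4]{Sch}).
\item[(b)] A connected locally compact group has a largest compact normal
subgroup, and the quotient by it is a Lie group (see \cite{MZ}).
\item[(c)] A finite-dimensional real Lie algebra is nilpotent if it has an
automorphism none of whose eigenvalues is a root of unity
\cite[Theorem~2]{Jac}.
\item[(d)] At a point of $\R^n$, the ring of germs of smooth functions is
flat over the ring of germs of real analytic functions
\cite[Chapter~VI]{Mal}.
\end{itemize}
\end{numba}

\section{Well-orderings and totally disconnected groups}\label{sectd}
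The argument of this section is modelled on the use of leading coefficients
in Hilbert's basis theorem and in Hall's extension of it \cite{Hal}. For
$\Gamma=\Z$, the stabilization in Lemma~\ref{window} is essentially the
first step of Willis' tidying procedure \cite[Lemma~1]{Wil}, which also
underlies Peng's proof \cite{Pen}.

\begin{defn}
Given a well-ordering $<$ of a group~$\Gamma$, the \emph{past} of
$\gamma\in\Gamma$ is
\[
P_\gamma:=\{s\in\Gamma\colon s\gamma<\gamma\}.
\]
We call $<$ \emph{admissible} if every sequence in $\Gamma$ has a
subsequence $(\gamma_n)$ with $P_{\gamma_1}\sub P_{\gamma_2}\sub\cdots$.
\end{defn}

\begin{la}\label{order}
Every polycyclic-by-finite group has an admissible well-ordering.
\end{la}
\begin{proof}
Every well-ordering of a finite group is admissible. Order $\Z$ by listing
its elements as $0,1,-1,2,-2,\ldots$. Then $P_0=\emptyset$, and for
$n\geq1$ we have
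\[
P_n=\{-(2n-1),\ldots,-1\},\qquad P_{-n}=\{1,\ldots,2n\}.
\]
The pasts form two ascending sequences, so this ordering is admissible.

It remains to consider extensions. Let $\pi\colon\Gamma\to Q$ be a
surjective homomorphism with kernel~$N$, where $Q$ and $N$ carry admissible
well-orderings. Choose a section $\rho\colon Q\to\Gamma$ and write each
$\gamma\in\Gamma$ as $n\rho(q)$ with $n\in N$ and $q\in Q$. Order $\Gamma$
lexicographically, comparing first $q$ and then~$n$. This is a
well-ordering. We have $s\gamma<\gamma$ if and only if either $\pi(s)q<q$,
or $s\in N$ and $sn<n$. Thus
\[
P_\gamma=\pi^{-1}(P_q)\cup P_n,
\]
and admissibility follows by passing to a subsequence twice.
\end{proof}

For the rest of the section, let $\Gamma$ be a polycyclic-by-finite group
with an admissible well-ordering. Let it act on a totally disconnected,
locally compact group~$H$, and let $U\sub H$ be a compact open subgroup.
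For $P\sub\Gamma$, put
\[
U_P:=\{h\in H\colon s(h)\in U\mbox{ for all $s\in P$}\},\qquad
L(P):=U_PU.
\]
The set $L(P)$ decreases as $P$ increases. If $P\neq\emptyset$, then $U_P$
is compact, so $L(P)$ is a finite union of left cosets of~$U$.

\begin{la}\label{window}
There is a finite set $F\sub\Gamma$ such that $L(P_\gamma\cap F)=L(P_\gamma)$
for all $\gamma\in\Gamma$.
\end{la}
\begin{proof}
Let $F_1\sub F_2\sub\cdots$ be finite sets with union~$\Gamma$. If the lemma
fails, there are $\gamma_n\in\Gamma$ with
$L(P_{\gamma_n}\cap F_n)\neq L(P_{\gamma_n})$; in particular,
$P_{\gamma_n}\neq\emptyset$. After passing to a subsequence, we may assume
that the $P_{\gamma_n}$ increase. Let $P$ be their union. The sets
$Q_n:=P_{\gamma_n}\cap F_n$ also increase, with union~$P$.

An element $h$ lies in $L(Q_n)$ if and only if the compact set
$hU\cap U_{Q_n}$ is non-empty. Hence $\bigcap_nL(Q_n)=L(P)$. For large~$n$,
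the set $Q_n$ is non-empty and $L(Q_n)$ consists of finitely many cosets.
Therefore $L(Q_n)=L(P)$ for large~$n$. Since
$L(P)\sub L(P_{\gamma_n})\sub L(Q_n)$, this is a contradiction.
\end{proof}

\begin{prop}\label{tdshadow}
With $F$ as in Lemma~{\rm\ref{window}}, every $(F,U)$-pseudo-orbit in $H$ is
$U$-shadowed. In particular, the action of $\Gamma$ on $H$ has shadowing.
\end{prop}
\begin{proof}
Let $(x_\gamma)$ be an $(F,U)$-pseudo-orbit. We have to show that the
compact sets $C_\gamma:=\gamma^{-1}(x_\gamma U)$ have a common point. By
compactness, it suffices to prove that
$\bigcap_{\delta\leq\gamma}C_\delta\neq\emptyset$ for each~$\gamma$. We use
transfinite induction.

By the inductive hypothesis and compactness, there is $x\in H$ with
$x\in C_\delta$ for all $\delta<\gamma$. Put $g:=\gamma(x)^{-1}x_\gamma$.
For $s\in P_\gamma\cap F$, we have
\[
s(g)=\big((s\gamma)(x)^{-1}x_{s\gamma}\big)
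\big(s(x_\gamma)^{-1}x_{s\gamma}\big)^{-1}\in U.
\]
Thus $g\in L(P_\gamma\cap F)=L(P_\gamma)$, say $g\in hU$ with
$h\in U_{P_\gamma}$. Let $x':=x\,\gamma^{-1}(h)$. Then
$\gamma(x')^{-1}x_\gamma=h^{-1}g\in U$, so $x'\in C_\gamma$. If
$\delta<\gamma$, then $\delta=s\gamma$ with $s\in P_\gamma$, whence
$\delta(x')=\delta(x)s(h)\in x_\delta U$. So $x'\in C_\delta$ as well.

The last assertion follows because the compact open subgroups form a basis
of identity neighbourhoods in~$H$.
\end{proof}

\section{A homological criterion for shadowing}\label{sechom}
In this section, $\Gamma$ is polycyclic-by-finite and $A:=\C\Gamma$. We make
$\ell^\infty:=\ell^\infty(\Gamma,\C)$ an $A$-module via
$(sw)(\gamma):=w(\gamma s)$.

\begin{numba}
For an $A$-module~$M$, let $X(M)$ be the space of linear functionals
$\xi\colon M\to\C$ such that $\gamma\mto\xi(\gamma m)$ is bounded for each
$m\in M$. Sending $m$ to this bounded function identifies $X(M)$ with
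$\Hom_A(M,\ell^\infty)$. We call $M$ \emph{expansive} if it is finitely
generated and $X(M)=\{0\}$. Quotients of expansive modules are expansive.
Neither $X(M)$ nor finite generation is affected if $\Gamma$ is replaced
with a subgroup of finite index.
\end{numba}

The next lemma uses the lifting technique of \cite{CL} and \cite{Mey}.

\begin{la}\label{criterion}
Let $\Gamma$ act expansively on~$K$, where $K$ is a compact abelian group or
a finite-dimensional real vector space. Put $M:=\wh{K}\otimes_\Z\C$ in the
first case and $M:=\Hom_\R(K,\C)$ in the second. Then $M$ is expansive. If
$\Ext^1_A(M,\ell^\infty)=0$, then the action on $K$ has shadowing.
\end{la}
\begin{proof}
Let $(k,D):=(\Z,\T)$ in the first case and $(k,D):=(\R,\R)$ in the second.
The continuous homomorphisms $K\to D$ form a $k\Gamma$-module~$N$, via
$(\gamma\chi)(x):=\chi(\gamma^{-1}x)$. It is finitely generated
(see~\ref{fg}), and we have $K=\Hom_k(N,D)$ and $M=N\otimes_k\C$.

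If $X(M)\neq\{0\}$, then it contains some $\xi\neq0$ which is real on~$N$.
For small $\varepsilon>0$, the map $\varepsilon\xi|_N$ defines a non-zero
element of $K$ whose orbit lies in a prescribed zero-neighbourhood. This
contradicts expansiveness. So $M$ is expansive.

Choose an exact sequence
$(k\Gamma)^{r_2}\to(k\Gamma)^{r_1}\to(k\Gamma)^{r_0}\to N\to0$, and let
$\chi_1,\ldots,\chi_{r_0}\in N$ be the images of the basis vectors.
Applying $\Hom_k(\,\cdot\,,D)$, we get an exact sequence
\[
0\longrightarrow K\longrightarrow(D^{r_0})^\Gamma
\stackrel{\partial_0}{\longrightarrow}(D^{r_1})^\Gamma
\stackrel{\partial_1}{\longrightarrow}(D^{r_2})^\Gamma .
\]
Here $x\in K$ is identified with the function
$x(\gamma):=(\chi_i(\gamma x))_i$, and this is a topological embedding. Each
$\partial_j$ has the form $(\partial_jy)(\gamma)=\sum_sc_{j,s}\,y(s\gamma)$,
with finitely many non-zero matrices $c_{j,s}$ over~$k$. The same formulas
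define a complex of Banach spaces
\[
\ell^\infty(\Gamma,\R^{r_0})\longrightarrow\ell^\infty(\Gamma,\R^{r_1})
\longrightarrow\ell^\infty(\Gamma,\R^{r_2}),
\]
whose complexification computes $\Ext^1_A(M,\ell^\infty)$. Assume that this
group vanishes. By the Open Mapping Theorem, there is $c>0$ such that each
bounded $e$ with $\partial_1e=0$ equals $\partial_0w$ for some $w$ with
$\|w\|_\infty\leq c\|e\|_\infty$.

Let $F\sub\Gamma$ be a finite set containing the support of $s\mto c_{0,s}$,
and let $\eta>0$. Put
$V:=\{x\in K\colon|\chi_i(x)|<\eta\mbox{ for all $i$}\}$, where $|\cdot|$ is
the distance to $0$ in~$D$. Given an $(F,V)$-pseudo-orbit $(x_\gamma)$,
define $y(\gamma):=(\chi_i(x_\gamma))_i$. Then
\begin{equation}\label{close}
|y(s\gamma)-x_\gamma(s)|<\eta\quad\mbox{for all $s\in F$ and
$\gamma\in\Gamma$,}
\end{equation}
in each coordinate. Since $\partial_0x_\gamma=0$, it follows that
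$\partial_0y$ has a real-valued lift~$e$ with $\|e\|_\infty=O(\eta)$. The
implied constants depend only on $\partial_0$ and $\partial_1$. As
$\partial_1\partial_0y=0$, the function $\partial_1e$ is zero if $D=\R$, and
integer-valued if $D=\T$. Being $O(\eta)$, it is zero in both cases when
$\eta$ is small.

Hence $e=\partial_0w$ with $\|w\|_\infty=O(\eta)$. The image $x$ of $y-w$ in
$(D^{r_0})^\Gamma$ lies in~$K$. By (\ref{close}), the value
$(\gamma x)(s)=x(s\gamma)$ is within $O(\eta)$ of $x_\gamma(s)$, for all
$s\in F$ and $\gamma\in\Gamma$. Since $F$ can be taken arbitrarily large and
$\eta$ arbitrarily small, the action has shadowing.
\end{proof}

Part (a) of the following lemma is due to Bhattacharya \cite{Bh1}. Part (b)
is a cohomological version of the argument in \cite{OT}.

\begin{la}\label{findim}
Let $\Gamma$ be finitely generated and virtually nilpotent, and let $M$ be a
non-zero expansive $A$-module with $\dim_\C M<\infty$. Then:
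\begin{itemize}
\item[\rm(a)] some $t\in\Gamma$ has no eigenvalue of modulus $1$ on~$M$;
\item[\rm(b)] $\Ext^i_A(M,\ell^\infty)=0$ for all $i\geq0$.
\end{itemize}
\end{la}
\begin{proof}
(a) By hypothesis, every non-zero vector of the dual space $M^*$ has an
unbounded orbit. Let $\Gamma_1$ be a nilpotent normal subgroup of finite
index whose image in ${\rm GL}(M^*)$ has connected Zariski closure. This
closure is the direct product of a torus and a unipotent group
\cite[10.6]{Bor}. So $M^*$ is a direct sum of generalized weight spaces
for~$\Gamma_1$, and each of them contains an eigenvector. Hence
$\log|\psi|\colon\Gamma_1\to\R$ is a non-zero homomorphism for each of the
finitely many weights~$\psi$. A lattice is not a finite union of subgroups
of smaller rank, so there is $t\in\Gamma_1$ at which none of these
homomorphisms vanishes.

(b) We have $\Ext^i_A(M,\ell^\infty)=H^i(\Gamma,\ell^\infty\otimes M^*)$.
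The element $t$ has infinite order and acts on $\ell^\infty$ as an
invertible isometry. Writing $t$ in triangular form on~$M^*$, we see that
$t-1$ is invertible on $\ell^\infty\otimes M^*$. So the cohomology of
$\langle t\rangle$ with these coefficients vanishes in all degrees. Since
$\Gamma_1$ is nilpotent and normal, $\langle t\rangle$ is subnormal
in~$\Gamma$. The claim follows by repeated use of the
Lyndon--Hochschild--Serre spectral sequence.
\end{proof}

For $a=(a_{ij})\in M_r(A)$, put $\|a\|:=\max_i\sum_j\|a_{ij}\|_{\ell^1}$.
This norm is submultiplicative. The first part of the next lemma is the
argument of \cite[Theorem~3.1]{CL}.

\begin{la}\label{lopsided}
Let $M$ be an expansive $A$-module, and let $m=(m_1,\ldots,m_r)^T$ be a
column of generators.
\begin{itemize}
\item[\rm(a)] There is $a\in M_r(A)$ with $\|a\|<1$ and $(1-a)m=0$.
\item[\rm(b)] If all submodules of all expansive $A$-modules are expansive,
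then $\Ext^1_A(M,\ell^\infty)=0$.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $J\sub A^r$ be the module of relations. Its annihilator in the dual
of $\ell^1(\Gamma)^r$ is $X(M)=\{0\}$. By the Hahn--Banach Theorem, $J$ is
dense in $\ell^1(\Gamma)^r$. Take elements of $J$ close to the standard
basis vectors as the rows of $1-a$.

(b) Put $\wt{M}:=A^r/A^r(1-a)$. As $1-a$ is invertible over
$\ell^1(\Gamma)$, it defines a free resolution
$0\to A^r\to A^r\to\wt{M}\to0$, and it acts invertibly on
$(\ell^\infty)^r$. So $\wt{M}$ is expansive and
$\Ext^1_A(\wt{M},\ell^\infty)=0$. Let $M'$ be the kernel of the surjection
$\wt{M}\to M$. In the exact sequence
\[
X(M')\longrightarrow\Ext^1_A(M,\ell^\infty)\longrightarrow
\Ext^1_A(\wt{M},\ell^\infty),
\]
both outer terms vanish.
\end{proof}

\section{Modules over nilpotent groups {\boldmath$\Z^d\rtimes\Z$}}\label{secflat}
Our goal is the following result.

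\begin{prop}\label{submod}
Let $\Gamma=\Lambda\rtimes\langle t\rangle$ be nilpotent, where
$\Lambda\cong\Z^d$ and $\langle t\rangle\cong\Z$. Then every submodule of an
expansive $\C\Gamma$-module is expansive.
\end{prop}

We first prove a flatness lemma.

\begin{numba}\label{smooth}
Let $Y$ be a compact torus (possibly a point), and let
$\sigma\colon Y\to Y$ be an affine map with unipotent linear part. Assume
that $\sigma^k$ is minimal for each $k\geq1$. Let $\cS$ be the Fr\'echet
space of all series
\[
\sum_{n\in\Z}t^nc_n,\qquad c_n\in C^\infty(Y,\C),
\]
such that, for each~$j$, the norm $\|c_n\|_{C^j}$ decays faster than every
power of~$|n|$. The derivatives of $\sigma^n$ grow at most polynomially
in~$|n|$. Hence the rule $tct^{-1}=c\circ\sigma$ makes $\cS$ an algebra with
continuous multiplication. Let $R_0$ be the algebra of trigonometric
polynomials on~$Y$, and put $A_0:=\bigoplus_nt^nR_0\sub\cS$.
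\end{numba}

\begin{la}\label{flat}
$\cS$ is flat as a right $A_0$-module.
\end{la}
\begin{proof}
Let $R$ be the ring of quotients $f/g$, where $f,g\in R_0$ and $g$ has no
zero on~$Y$. It is a Noetherian domain; let $\K$ be its field of fractions.
Put
\[
B:=\bigoplus_nt^nR\sub\cS,\qquad B_\K:=\bigoplus_nt^n\K .
\]
On both sides, $B$ is flat over $A_0$ and $B_\K$ is flat over~$B$, since
these rings arise by localizing the coefficients. It therefore suffices to
prove that $\Tor_1^B(\cS,N)=0$ for each cyclic $B$-module~$N$.\medskip

\emph{Step 1: $\cS$ is flat as a right $R$-module.} Fourier series in~$t$
identify $\cS$, as a right $R_0$-module, with $C^\infty(Y\times\T,\C)$. At
each point of $Y\times\T$, the ring of analytic germs is flat over the
Laurent polynomial ring~$R_0$. By \ref{facts}\,(d), so is the ring of
smooth germs. Thus a linear relation with smooth coefficients between
elements of $R_0$ is locally a smooth combination of relations with
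coefficients in~$R_0$. A partition of unity makes this global. So $\cS$ is
flat over~$R_0$, and hence over its localization~$R$.\medskip

\emph{Step 2: If a $B$-module $N$ is a torsion module over~$R$, then
$\Tor_i^B(\cS,N)=0$ for all $i\geq1$.} Each proper ideal of $R$ has a common
zero in~$Y$. Otherwise, by compactness, it would contain a unit of the form
$\sum_j|f_j|^2$. So the zero set of a non-zero prime ideal $\cp$ is a
non-empty, proper closed subset of~$Y$. It is not invariant under any
$\sigma^k$ with $k\geq1$. Consequently, the primes $t^n\cp t^{-n}$ are
pairwise distinct.

If $N\neq0$, choose $m\in N$ whose annihilator $\cp$ in $R$ is prime. Then
$\cp\neq0$. The only associated prime of the $R$-module $t^nRm$ is
$t^n\cp t^{-n}$. Hence the sum of these modules is direct, and
$Bm\cong B\otimes_RR/\cp$. As $B$ is free over~$R$, Step~1 gives
\[
\Tor_i^B(\cS,Bm)=\Tor_i^R(\cS,R/\cp)=0\quad\mbox{for $i\geq1$.}
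\]
Repeating the argument in $N/Bm$, and so on transfinitely, we write $N$ as
the union of an ascending series with factors of this form. The claim
follows, as $\Tor$ commutes with direct limits.\medskip

\emph{Step 3: If $f\in\cS$, $0\neq h\in B$ and $fh=0$, then $f=0$.} Write
$f=\sum_nt^nf_n$ and $h=\sum_{j=p}^qt^jh_j$ with $h_p,h_q\neq0$. The zero
sets of $h_p$ and $h_q$ are nowhere dense. By Baire's Theorem, there is
$u\in Y$ whose $\sigma$-orbit avoids them. For $k\in\Z$, define a bounded
sequence $v_k$ by $v_k(l):=f_{l-k}(\sigma^lu)$. Evaluating the coefficient
of $t^{l-k}$ in $fh$ at $\sigma^lu$, we obtain
\[
\sum_{j=p}^qh_j(\sigma^lu)\,v_k(l-j)=0\quad\mbox{for all $l\in\Z$.}
\]
This recurrence does not depend on~$k$, and its solutions form a
finite-dimensional space. As $k\to\infty$, we have $v_k\to0$ pointwise. On a
finite-dimensional space of bounded sequences, pointwise convergence implies
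uniform convergence. Hence $f_n(\sigma^{k+n}u)=v_k(k+n)\to0$ for each~$n$.
Every forward orbit of $\sigma$ is dense, and so $f_n=0$.\medskip

\emph{Step 4.} Let $N$ be a cyclic $B$-module, and put
$N_\K:=B_\K\otimes_BN=\K\otimes_RN$. The kernel and the cokernel of
$N\to N_\K$ are torsion modules over~$R$. By Step~2, $\Tor_1^B(\cS,N)$
embeds in $\Tor_1^B(\cS,N_\K)$. Since $B_\K$ is a principal left ideal
domain, $N_\K\cong B_\K/B_\K h$ for some $h\in B$. If $h=0$, then $N_\K$ is
flat over $B$ and we are done.

Otherwise, $\Tor_1^B(\cS,N_\K)$ is the kernel of right multiplication by $h$
on $\cS\otimes_BB_\K=\cS\otimes_R\K$. Let $f\otimes c^{-1}$ be in this
kernel, where $f\in\cS$ and $0\neq c\in R$. Write $c^{-1}h=h'c_1^{-1}$ with
$0\neq h'\in B$ and $0\neq c_1\in R$. Then $fh'\otimes c_1^{-1}=0$, so
$fh'c_2=0$ for some non-zero $c_2\in R$. As $h'c_2\neq0$, Step~3 gives
$f=0$.
\end{proof}

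To prove the proposition, we first localize at a character of~$\Lambda$, in
the spirit of the expansiveness criteria in \cite{GSV} for the Heisenberg
group. We then use the classical Artin--Rees argument for polycentral ideals
(see \cite[Chapter~11]{Pas}).\medskip

\noindent{\bf Proof of Proposition~\ref{submod}.}
Let $M'$ be a submodule of an expansive module~$M$. It is finitely
generated, say by $m_1,\ldots,m_r$. Suppose that $X(M')\neq\{0\}$.\medskip

\emph{Step 1: $X(M')$ contains an eigenvector for~$\Lambda$.} The norm
$\|\xi\|:=\max_i\sup_\gamma|\xi(\gamma m_i)|$ makes $X(M')$ a Banach space.
The group $\Gamma$ acts on it isometrically, via
$(\gamma\xi)(m):=\xi(\gamma^{-1}m)$. Each bounded sequence in $X(M')$ has a
subsequence which converges pointwise to an element of $X(M')$.

Since $t$ acts unipotently on~$\Lambda$, there is a basis
$\lambda_1,\ldots,\lambda_d$ of $\Lambda$ such that the subgroups
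$\Lambda_j:=\langle\lambda_1,\ldots,\lambda_j\rangle$ satisfy
$[\Gamma,\Lambda_j]\sub\Lambda_{j-1}$. Assume inductively that the
eigenspace $X_\chi\sub X(M')$ is non-zero for some unitary character $\chi$
of~$\Lambda_{j-1}$. Then $\lambda_j$ acts on the Banach space $X_\chi$ as an
invertible isometry, so it has an approximate eigenvalue $\mu$ with
$|\mu|=1$. Choose unit vectors $\xi_n\in X_\chi$ with
$\|\lambda_j\xi_n-\mu\xi_n\|\to0$. Choose $\gamma_n\in\Gamma$ such that
$\xi_n':=\gamma_n\xi_n$ satisfies $\max_i|\xi_n'(m_i)|\geq\frac12$.

Each $\xi_n'$ is an eigenvector for the normal subgroup~$\Lambda_{j-1}$.
Writing $\gamma_n^{-1}\lambda_j\gamma_n=\lambda_j\nu_n$ with
$\nu_n\in\Lambda_{j-1}$, we get
\[
\|\lambda_j\xi_n'-\chi(\nu_n)\mu\,\xi_n'\|
=\|\lambda_j\xi_n-\mu\xi_n\|\to0 .
\]
Pass to a subsequence along which the $\xi_n'$ converge pointwise, and along
which their characters and the numbers $\chi(\nu_n)$ converge. The limit is
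a non-zero eigenvector for~$\Lambda_j$. This completes the induction.

We thus have $0\neq\xi\in X(M')$ and a unitary character $y\in\wh\Lambda$
with $\xi(\lambda m)=y(\lambda)\xi(m)$ for all $\lambda\in\Lambda$ and
$m\in M'$.\medskip

\emph{Step 2: A minimal torus.} Define a unipotent automorphism $\sigma$ of
$\wh\Lambda$ by $(\sigma u)(\lambda):=u(t\lambda t^{-1})$. For
$\lambda\in\Lambda$, there is a real polynomial $p_\lambda$ with
$(\sigma^ny)(\lambda)=e^{2\pi ip_\lambda(n)}$ for all $n\in\Z$. Let
$\Lambda'$ be the subgroup of those $\lambda$ for which this sequence is
periodic. It is normalized by~$t$.

If $\lambda\notin\Lambda'$, then $p_\lambda$ has an irrational non-constant
coefficient. By Weyl's equidistribution theorem, $(p_\lambda(kn))_{n\in\N}$
is then equidistributed modulo~$1$, for each $k\geq1$. In particular,
$\Lambda/\Lambda'$ is torsion-free. After replacing $t$ with a power, and
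$\Gamma$ with the corresponding subgroup of finite index, we may assume that
$(\sigma^ny)(\lambda)=y(\lambda)$ for all $\lambda\in\Lambda'$ and all~$n$.
Then
\[
Y:=\{u\in\wh\Lambda\colon u|_{\Lambda'}=y|_{\Lambda'}\}
\]
is a $\sigma$-stable coset of a subtorus. By Weyl's criterion, the
$\sigma^k$-orbit of $y$ is dense in $Y$ for each $k\geq1$. Unipotent
automorphisms of tori are distal, and orbit closures in compact distal
systems are minimal. So $(Y,\sigma)$ is as in~\ref{smooth}.

Restricting the elements of $\Lambda$, viewed as functions
on~$\wh\Lambda$, to $Y$ defines a surjection $\C\Gamma\to A_0$. Its kernel
$I$ is generated by the elements $\lambda-y(\lambda)$ with
$\lambda\in\Lambda'$. The space $\cW:=\ell^\infty(\Z)$ is an $\cS$-module
via
\[
(tw)(n):=w(n+1),\qquad(cw)(n):=c(\sigma^ny)\,w(n)\quad
\mbox{for $c\in C^\infty(Y,\C)$.}
\]
The formula $\phi(m)(n):=\xi(t^nm)$ defines a non-zero homomorphism
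$\phi\colon M'\to\cW$ of $\C\Gamma$-modules. After replacing $M$ and $M'$
with their quotients by $\ker\phi$, we are in the following situation:
\begin{itemize}
\item[$(\dagger)$] $M$ is expansive, and $M'$ is a non-zero submodule of $M$
which embeds in~$\cW$.
\end{itemize}

\emph{Step 3: We may assume that $IM=0$.} Choose a basis
$\nu_1,\ldots,\nu_e$ of $\Lambda'$ such that
$t\nu_jt^{-1}\nu_j^{-1}\in\langle\nu_1,\ldots,\nu_{j-1}\rangle$, and put
$z_j:=\nu_j-y(\nu_j)$. These elements generate~$I$. Since $y|_{\Lambda'}$ is
$t$-invariant, $z_j$ is central modulo the ideal generated by
$z_1,\ldots,z_{j-1}$.

Suppose that $(\dagger)$ holds and that $z_1,\ldots,z_{j-1}$ annihilate~$M$.
Then $z:=z_j$ acts as a module endomorphism of~$M$, and $zM'=0$. Factor out
a submodule of $M$ which is maximal among those meeting $M'$ trivially.
Afterwards, every non-zero submodule of $M$ meets $M'$ non-trivially. As $M$
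is Noetherian, $\ker(z^n)\cap z^nM=0$ for large~$n$. Since
$M'\sub\ker(z)$, this forces $z^nM=0$ for large~$n$.

Let $n\geq0$ be maximal with $z^nM\neq0$. Then $z^nM$ is a quotient of~$M$,
hence expansive, and it is annihilated by $z_1,\ldots,z_j$. The pair
$(z^nM,\,M'\cap z^nM)$ again satisfies~$(\dagger)$. After $e$ such steps, we
have $IM=0$.\medskip

\emph{Step 4.} Now $M$ and $M'$ are $A_0$-modules. Choose a matrix $a$ for
$M$ as in Lemma~\ref{lopsided}\,(a). The entries of $a^n$ have
$\ell^1$-norm at most $\|a\|^n$. They are supported on elements
$t^j\lambda$ for which $|j|$ and the coordinates of $\lambda$ are bounded by
a polynomial in~$n$, because $t$ acts unipotently. So each of the seminorms
defining the topology of $\cS$ is bounded on the entries of $a^n$ by
$\|a\|^n$ times a polynomial in~$n$. Therefore $\sum_{n\geq0}a^n$ converges,
and $1-a$ is invertible over~$\cS$. It follows that $\cS\otimes_{A_0}M=0$.

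By Lemma~\ref{flat}, also $\cS\otimes_{A_0}M'=0$. But the embedding
$M'\to\cW$ extends to a non-zero map $\cS\otimes_{A_0}M'\to\cW$. This is a
contradiction.\Punkt

\section{Proof of Theorems A and B}
{\bf Proof of Theorem B.}
Case (a) is Proposition~\ref{tdshadow}. In cases (b) and (c), the group
$\Gamma$ is finitely generated and virtually nilpotent, and hence
polycyclic-by-finite. Assume that it acts expansively on~$H$. In case~(c),
Lemma~\ref{basic}\,(d) allows us to assume that $\Gamma$ itself is a
nilpotent group $\Z^d\rtimes\Z$.

Let $C$ be the largest compact normal subgroup of~$H^0$, and put $K:=C^0$.
Then
\[
H\supseteq H^0\supseteq C\supseteq K\supseteq\{1\}
\]
is a series of closed, $\Gamma$-stable normal subgroups. By
Lemma~\ref{basic}\,(c), it suffices to prove shadowing for the factors. The
factors $H/H^0$ and $C/K$ are totally disconnected, so
Proposition~\ref{tdshadow} applies to them.

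The action on $K$ is expansive, so $K$ is abelian by \ref{facts}\,(a). By
Lemma~\ref{criterion}, the module $M:=\wh{K}\otimes_\Z\C$ is expansive. In
case~(b), $\dim_\C M=\dim K$ is finite, and $\Ext^1_A(M,\ell^\infty)=0$ by
Lemma~\ref{findim}. In case~(c), the same group vanishes by
Proposition~\ref{submod} and Lemma~\ref{lopsided}\,(b). So the action on $K$
has shadowing, by Lemma~\ref{criterion}. Hence so has the action on~$C$.

It remains to consider the connected Lie group $L:=H^0/C$, which we may
assume non-trivial. By Lemma~\ref{basic}\,(b), the action on $L$ is
expansive. No non-zero vector $v$ in its Lie algebra $\mathfrak{l}$ has a
bounded orbit, since otherwise $\exp(\varepsilon v)$ would have an
arbitrarily small orbit. So $\Hom_\R(\mathfrak{l},\C)$ is an expansive
module. By Lemma~\ref{findim}\,(a), some $t\in\Gamma$ has no eigenvalue of
modulus $1$ on~$\mathfrak{l}$. Thus $L$ is nilpotent, by \ref{facts}\,(c).

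The maximal compact subgroup of a connected nilpotent Lie group is central,
and $L$ has no non-trivial compact normal subgroup. So $L$ is simply
connected, and the factors of its ascending central series are vector
groups. On each of them, $t$ has no eigenvalue of modulus~$1$, whence
$\Gamma$ acts expansively. These actions have shadowing by
Lemmas~\ref{criterion} and~\ref{findim}\,(b). By Lemma~\ref{basic}\,(c), so
has the action on~$L$.\Punkt\medskip

\noindent{\bf Proof of Theorem A.}
If the action on $G$ is expansive, then so is that on~$H$. The latter has
shadowing by Theorem~B, and Lemma~\ref{basic}\,(b) shows that the action on
$G/H$ is expansive. The converse is Lemma~\ref{basic}\,(a).\Punkt

\begin{rem}\label{open}
Let $\Gamma$ be any finitely generated, virtually nilpotent group. The extra
hypotheses in (b) and (c) were used only to show that
$\Ext^1_A(\wh{K}\otimes\C,\ell^\infty)=0$. By \cite[Theorem~3.1]{CL}, $K$
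embeds in an expansive compact abelian group $\wt{K}$ dual to
$(\Z\Gamma)^r/(\Z\Gamma)^rf$, where the matrix $f$ is invertible over
$\ell^1(\Gamma)$. If the action on $\wt{K}/K$ is expansive, then the exact
sequence in the proof of Lemma~\ref{lopsided}\,(b) gives the required
vanishing. So the conclusion of Theorem~A holds for $\Gamma$ and all locally
compact~$H$ if and only if $\Gamma$ has the quotient property for compact
abelian groups. We have not been able to decide the latter in general, for
instance for the five-dimensional discrete Heisenberg group.
\end{rem}

\section{Proof of Theorem C}
Put $H:=\bigcap_kH_k$. If $G$ is totally disconnected or finite-dimensional,
then so is~$H$. By Theorem~A, there is an open, relatively compact identity
neighbourhood $V\sub G$ with $\bigcap_\gamma\gamma(V)H=H$. Let $S$ be a
finite symmetric generating set of~$\Gamma$, and let $Q$ be the closure of
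$\bigcup_{s\in S}s(V)$.

The compact sets $(Q\cap H_n)\setminus VH$ decrease and have empty
intersection. So $Q\cap H_n\sub VH$ for all large~$n$. Fix such an~$n$, and
let $x=vh\in H_n\cap VH$ with $v\in V$ and $h\in H$. Then $v\in H_n$. For
$s\in S$, we get $s(v)\in Q\cap H_n\sub VH$, and hence
$s(x)\in H_n\cap VH$. Thus $H_n\cap VH$ is $\Gamma$-stable. It is therefore
contained in $\bigcap_\gamma\gamma(V)H=H$. So $H=H_n\cap VH$ is open
in~$H_n$.\Punkt

\section{Examples: shifts and affine groups}
The two constructions in this section establish the necessity of the
conditions in Theorem~D. The first is well known.

\begin{numba}\label{noeth}
Suppose that a group $\Gamma$ has the quotient property for profinite
abelian groups, and let $p$ be a prime. The shift action on
$\F_p^\Gamma=\wh{\F_p\Gamma}$ is expansive. For each left ideal
$J\sub\F_p\Gamma$, the group $\wh{J}$ is a quotient of~$\F_p^\Gamma$. So $J$
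is finitely generated, by~\ref{fg}. Thus $\F_p\Gamma$ is Noetherian.

A subgroup $\Delta\sub\Gamma$ is determined by the left ideal generated by
$\{\delta-1\colon\delta\in\Delta\}$. Hence $\Gamma$ satisfies the ascending
chain condition on subgroups.
\end{numba}

The second construction generalizes Bhattacharya's example \cite{Bh2}, with
a vector group in place of the torus.

\begin{prop}\label{affine}
Let $\Gamma$ be polycyclic-by-finite but not virtually nilpotent. Then
$\Gamma$ has an expansive linear action on some $\C^n$ with a non-expansive
quotient.
\end{prop}
\begin{proof}
By Mal'cev's theorem (see \cite[Chapter~2]{Seg}), $\Gamma$ has a normal
subgroup $\Gamma_1$ of finite index whose commutator group $N$ is nilpotent.
The abelian group $\Gamma_1/N$ acts on $E:=(N/[N,N])\otimes_\Z\C$ by
integer matrices.

Suppose that all eigenvalues of all these matrices have modulus~$1$. By
Kronecker's theorem, they are roots of unity. So some subgroup
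$\Gamma_2\supseteq N$ of finite index in $\Gamma_1$ acts unipotently on~$E$.
It then acts unipotently on the complexified factors of the descending
central series of~$N$, as these are quotients of tensor powers of~$E$. After
shrinking~$\Gamma_2$, it also acts trivially on the finite torsion subgroups
of those factors. Then $\Gamma_2$ is nilpotent, contrary to the hypothesis.

Taking a common eigenvector in~$E^*$, we therefore obtain homomorphisms
$\psi\colon\Gamma_1\to\C^\times$ and $0\neq\beta\colon N\to\C$, and an
element $t\in\Gamma_1$, such that
\[
\beta(\gamma n\gamma^{-1})=\psi(\gamma)\beta(n)\quad\mbox{for all
$\gamma\in\Gamma_1$, $n\in N$,}\qquad|\psi(t)|\neq1 .
\]
Put $b(\gamma):=\beta(t\gamma t^{-1}\gamma^{-1})$. Then
$b(\gamma\delta)=b(\gamma)+\psi(\gamma)b(\delta)$, so
\[
\gamma(u,v):=(\psi(\gamma)u+b(\gamma)v,\;v)
\]
defines an action of $\Gamma_1$ on~$\C^2$. For $n\in N$, we have $\psi(n)=1$
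and $b(n)=(\psi(t)-1)\beta(n)$. Hence the $N$-orbit of $(u,v)$ is unbounded
if $v\neq0$. The $\langle t\rangle$-orbit of $(u,0)$ is unbounded if
$u\neq0$.

As a $\Gamma_1$-module, the induced module
$\C\Gamma\otimes_{\C\Gamma_1}\C^2$ is a direct sum of conjugates of~$\C^2$.
So all of its non-zero orbits are unbounded, and $\Gamma$ acts expansively
on it. The projection $(u,v)\mto v$ induces a surjection onto
$\C[\Gamma/\Gamma_1]$, where all orbits are finite. The action on this
quotient is not expansive.
\end{proof}

\noindent{\bf Proof of Theorem D.}
In (a) and (b), sufficiency is part of Theorem~A. The same is true in (c):
if $\Z^d\rtimes\Z$ is virtually nilpotent, then a power of the generator of
$\Z$ acts unipotently, so $\Z^d\rtimes q\Z$ is nilpotent for some $q\geq1$.

Each of the three quotient properties implies that all subgroups of $\Gamma$
are finitely generated, by~\ref{noeth}. In particular, $\Gamma$ has no
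non-abelian free subgroup. If $\Gamma$ is linear, it is therefore virtually
solvable, by the Tits alternative \cite{Tit}. So $\Gamma$ is elementary
amenable in any case.

By Chou \cite{Cho}, every elementary amenable group is built from finite and
abelian groups by extensions and directed unions. A finitely generated
directed union equals one of its terms, and the ascending chain condition
passes to subgroups and quotients. By transfinite induction, $\Gamma$ is
polycyclic-by-finite. This proves necessity in~(a). In (b) and (c),
Proposition~\ref{affine} now shows that $\Gamma$ is virtually
nilpotent.\Punkt

{\small
\begin{thebibliography}{99}
\bibitem{Aok} Aoki, N., \emph{The splitting of zero-dimensional automorphisms
and its application}, Colloq.\ Math.\ {\bf 49} (1985), 161--173.
\bibitem{Bh1} Bhattacharya, S., \emph{Expansiveness of algebraic actions on
connected groups}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 356} (2004), 4687--4700.
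\bibitem{Bh2} Bhattacharya, S., \emph{Ergodicity of algebraic actions of
nilpotent groups}, arXiv:1706.05647.
\bibitem{Bor} Borel, A., ``Linear Algebraic Groups,'' 2nd ed., Springer, 1991.
\bibitem{Cho} Chou, C., \emph{Elementary amenable groups}, Illinois J.\ Math.\
{\bf 24} (1980), 396--407.
\bibitem{ChL} Chung, N.-P. and K. Lee, \emph{Topological stability and
pseudo-orbit tracing property of group actions}, arXiv:1611.08994.
\bibitem{CL} Chung, N.-P. and H. Li, \emph{Homoclinic groups, IE groups, and
expansive algebraic actions}, Invent.\ Math.\ {\bf 199} (2015), 805--858.
\bibitem{Cor} Cornulier, Y., \emph{Locally compact modules over abelian groups
and compactly generated metabelian groups}, arXiv:2311.11360.
\bibitem{GR} Gl\"ockner, H. and C.\,R.\,E. Raja, \emph{Expansive automorphisms
of totally disconnected, locally compact groups}, J.\ Group Theory {\bf 20}
(2017), 589--619; arXiv:1312.5875.
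\bibitem{GSV} G\"oll, M., K. Schmidt and E. Verbitskiy, \emph{Algebraic
actions of the discrete Heisenberg group: Expansiveness and homoclinic
points}, arXiv:1312.2469.
\bibitem{Hal} Hall, P., \emph{Finiteness conditions for soluble groups},
Proc.\ London Math.\ Soc.\ (3) {\bf 4} (1954), 419--436.
\bibitem{Jac} Jacobson, N., \emph{A note on automorphisms and derivations of
Lie algebras}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 6} (1955), 281--283.
\bibitem{KS} Kitchens, B. and K. Schmidt, \emph{Automorphisms of compact
groups}, Ergodic Theory Dynam.\ Systems {\bf 9} (1989), 691--735.
\bibitem{Lam} Lam, P.-F., \emph{On expansive transformation groups}, Trans.\
Amer.\ Math.\ Soc.\ {\bf 150} (1970), 131--138.
\bibitem{Mal} Malgrange, B., ``Ideals of Differentiable Functions,'' Oxford
University Press, 1966.
\bibitem{Mey} Meyerovitch, T., \emph{Pseudo-orbit tracing and algebraic
actions of countable amenable groups}, arXiv:1701.01318.
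\bibitem{MZ} Montgomery, D. and L. Zippin, ``Topological Transformation
Groups,'' Interscience, 1955.
\bibitem{OT} Osipov, A.\,V. and S.\,B. Tikhomirov, \emph{Shadowing for actions
of some finitely generated groups}, Dyn.\ Syst.\ {\bf 29} (2014), 337--351.
\bibitem{Pas} Passman, D.\,S., ``The Algebraic Structure of Group Rings,''
Wiley, 1977.
\bibitem{Pen} Peng, D., \emph{Shadowing and hyperbolicity for endomorphisms of
locally compact groups}, arXiv:2606.27647.
\bibitem{Sch} Schmidt, K., ``Dynamical Systems of Algebraic Origin,''
Birkh\"auser, 1995.
\bibitem{Seg} Segal, D., ``Polycyclic Groups,'' Cambridge University Press,
1983.
\bibitem{Sha} Shah, R., \emph{Expansive automorphisms on locally compact
groups}, New York J.\ Math.\ {\bf 26} (2020), 285--302.
\bibitem{Tit} Tits, J., \emph{Free subgroups in linear groups}, J.\ Algebra
{\bf 20} (1972), 250--270.
\bibitem{Wil} Willis, G.\,A., \emph{The structure of totally disconnected,
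locally compact groups}, Math.\ Ann.\ {\bf 300} (1994), 341--363.
\end{thebibliography}}
\end{document}
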